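# Prime values of reducible polynomials: an asymptotic formula

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A polynomial with many prime values must be irreducible, and it is an old problem to decide how many are needed. For $f\in\mathbb Q[x]$ let
$$P(f)=\#\{m\in\mathbb Z: f(m)\text{ is prime}\},$$
where negative primes are admitted, and let $P^+(f)$ count only the positive primes. Reducibility always refers to $\mathbb Q[x]$. We call $f$ *integer-valued* if $f(\mathbb Z)\subset\mathbb Z$.

If $f$ has degree $n$ and is a product of two nonconstant integer-valued polynomials, then $P(f)\le 2n$, an observation attributed to Stäckel [16]. For factors with integer coefficients Ore [15] proved $P(f)\le n+2$ when $n\ne4,5$. For integer-valued factors Chen, Kun, Pete, Ruzsa and Timár [3] proved $P(f)\le1.873n+o(n)$ and $P^+(f)\le n$.

The general problem, in which nothing is assumed about the factors, behaves quite differently. Put
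$$P_n=\sup\{P(f):\ f\text{ is integer-valued and reducible},\ \deg f=n\},$$
and define $P_n^+$ in the same way. Chen and Ruzsa [4] showed that
$$\exp(c_1n/\log n)<P_n<\exp(c_2n/\log n)$$
with positive constants $c_1,c_2$. Their construction uses a linear factor and gives $c_1=\log2-o(1)$. Ruzsa conjectured that $\log 2$ is the true constant, and this was confirmed in [4] for polynomials with a factor of degree 1 or 2. (These finer details of [4] are quoted from memory; no proof below depends on them.)

The conjecture concerns $\log P_n$. We shall find an asymptotic formula for $P_n$ itself. Write
$$L=\operatorname{lcm}(1,2,\dots,n),$$
and let $\tau(L)$ be the number of positive divisors of $L$.

**Theorem 1.** *We have $P_n\sim P_n^+\sim2\tau(L)$. More precisely, there are absolute constants $c,C>0$ such that for all large $n$*
$$2\tau(L)\Bigl(1-C\frac{(\log\log n)^3}{\log n}\Bigr)\le P_n^+\le P_n\le2\tau(L)\Bigl(1-\frac c{\log n}\Bigr).$$

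Since
$$\tau(L)=\prod_{p\le n}\Bigl(1+\Bigl\lfloor\frac{\log n}{\log p}\Bigr\rfloor\Bigr)=2^{\pi(n)+O(\sqrt n)},$$
Ruzsa's conjecture follows. The theorem is also an irreducibility criterion. An integer-valued polynomial of large degree $n$ that is prime at $2\tau(L)$ integers is irreducible, and the factor 2 cannot be lowered.

The main step towards the upper bound shows that only a linear factor can produce this many primes.

**Theorem 2.** *Let $f$ be a reducible integer-valued polynomial of degree $n$ with no rational root. Then, uniformly in $f$,*
$$P(f)\le3^{(1/2+o(1))\pi(n)}.$$
*If every irreducible factor of $f$ has degree at least $D\ge2$, then*
$$P(f)\le\exp\Bigl(C\frac{(\log D)^2}{D}\pi(n)+C\sqrt n\log n\Bigr)$$
*with an absolute constant $C$.*

The proof counts the values of a polynomial that divide a given integer. That question was studied by Erdős and Tenenbaum [6] and de la Bretèche [2], and related ones by Letendre [13]. As in those works, we recover the argument from only a part of the prime factorization of the value. Here the estimate must be uniform in both the degree and the coefficients, and we achieve this by choosing the part at random. The lower bound in Theorem 1 combines a construction modulo the primes $p\le n$ with the theorem of Green, Tao and Ziegler on linear forms in primes.

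Finally we turn to integer coefficients. It is conjectured in [3] that Ore's bound $n+2$ is attained for every $n$. There this is derived from two hypotheses: that $x^2-3x+1$ is prime infinitely often, and a prime quadruple conjecture. The authors suggest that the second might be weakened. We cannot prove their conjecture, but for a positive proportion of the degrees we can dispense with the second hypothesis altogether.

**Theorem 3.** *Let $\mathcal N$ be the set of $n$ for which some reducible $f\in\mathbb Z[x]$ of degree $n$ has $P(f)=n+2$. The following are equivalent:*

*(i) $x^2-3x+1$ takes infinitely many prime values;*

*(ii) $\mathcal N$ is infinite;*

*(iii) $\mathcal N$ is infinite and has bounded gaps.*

In Sections 2–4 we assume that $n$ is large. All implied constants are absolute, and $v_p$ is the $p$-adic valuation. We use freely that the integer-valued polynomials of degree at most $n$ are the integral combinations of $\binom x0,\dots,\binom xn$.

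## 2. Polynomials without a rational root

This section contains the proof of Theorem 2. The three lemmas apply to every reducible integer-valued $f$ of degree $n$.

Write $f=\gamma gh$, where $g,h\in\mathbb Z[x]$ are primitive and nonconstant and $\gamma\in\mathbb Q$. Put $d=\deg g$. As $n!f\in\mathbb Z[x]$, Gauss's lemma gives $n!\gamma\in\mathbb Z$.

Let $M(g)$ be the set of integers $m$ such that $f(m)$ is prime, $|f(m)|>n$, and
$$g(m+Lx)/g(m)\in\mathbb Z[x].\tag{2.1}$$
Define $M(h)$ likewise.

**Lemma 2.1.** *We have $P(f)\le|M(g)|+|M(h)|+2n^2$. If $m\in M(g)$, then $g(m)$ divides both $L^d$ and $n!$.*

*Proof.* For $1\le j\le n$,
$$\binom{Lx}j=\frac{Lx}j\prod_{i=1}^{j-1}\Bigl(\frac{Lx}i-1\Bigr)\in\mathbb Z[x].$$
Expanding $f(m+y)$ in the polynomials $\binom yj$, we see that $f(m+Lx)\in\mathbb Z[x]$ for every integer $m$.

Write $g(m+Lx)=\alpha g_1(x)$ and $h(m+Lx)=\beta h_1(x)$ with $g_1,h_1$ primitive. By Gauss's lemma $\gamma\alpha\beta$ is an integer. If $f(m)=\gamma\alpha\beta\,g_1(0)h_1(0)$ is prime, then $g_1(0)=\pm1$ or $h_1(0)=\pm1$. Thus (2.1) holds for $g$ or for $h$. There are at most $2n^2$ integers at which $f$ is a prime of absolute value at most $n$, and the first claim follows.

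Let $m\in M(g)$ and write $g(m+x)=\sum a_ix^i$. The $a_i$ have no common factor, and $g(m)\mid a_iL^i$ by (2.1). Hence $g(m)\mid L^d$. In particular $g(m)$ is coprime to $f(m)$. Since it divides $n!f(m)=(n!\gamma)g(m)h(m)$, it divides $n!$. ∎

**Lemma 2.2.** *For $R>0$, a residue class modulo $Q$ contains at most $d(2R/Q+1)$ integers $m$ with $|g(m)|\le R^d$. In particular,*
$$|M(g)|\le d\,(2n^{n/d}+1).\tag{2.2}$$

*Proof.* The leading coefficient of $g$ has absolute value at least 1, so each such $m$ lies within distance $R$ of a complex root of $g$. For (2.2) take $Q=1$ and use $n!\le n^n$. ∎

Let $\mathcal P$ be the set of primes in $(\sqrt n,n]$. For $p\in\mathcal P$ put
$$\sigma_p=\min\bigl(1,\lfloor n/p\rfloor/d\bigr).$$

**Lemma 2.3.** *Choose any numbers $\theta_p\in[1/n,1]$ for $p\in\mathcal P$, and put*
$$\kappa_p=\max_{0\le s\le\sigma_p}\Bigl(s\log\frac1{\theta_p}+(1-s)\log(1-s)\Bigr),$$
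*where $0\log0=0$. Then*
$$|M(g)|\le e^{O(\sqrt n\log n)}\prod_{p\in\mathcal P}(1+\theta_p)e^{\kappa_p}.$$

*Proof.* For $p\in\mathcal P$ and $a\in\mathbb Z$, let $e_p(a)$ be the exponent of $p$ in the content of the polynomial $g(a+px)$. Put $s_p(a)=e_p(a)/d$. The substitution $x\mapsto x+1$ preserves the content, so $s_p(a)$ depends only on $a$ modulo $p$.

Suppose that $a$ is a root of multiplicity $j\ge0$ of $g$ modulo $p$. Then the coefficient of $x^j$ in $g(a+px)$ has valuation exactly $j$, so $e_p(a)\le j$. Therefore
$$\sum_{a\bmod p}s_p(a)\le1.\tag{2.3}$$

If $m\in M(g)$, then the content of $g(m+Lx)$ is $|g(m)|$. Since $v_p(L)=1$ and $g(m)\mid n!$, we get
$$s_p(m)=v_p(g(m))/d\le\sigma_p.\tag{2.4}$$

Let $Q$ run over the products of distinct primes of $\mathcal P$, including $Q=1$. Give the residue class $a\bmod Q$ the weight
$$\nu(a,Q)=\prod_{p\mid Q}\theta_ps_p(a).$$
By (2.3) and the Chinese remainder theorem,
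$$\sum_Q\ \sum_{a\bmod Q}\nu(a,Q)\le\prod_{p\in\mathcal P}(1+\theta_p).\tag{2.5}$$
We shall assign to each $m\in M(g)$ a collection of classes of substantial total weight, in such a way that no class is used too often.

Fix $m\in M(g)$. Choose $Q$ at random, including each $p\in\mathcal P$ independently with probability $s_p(m)$. Let $\mu_m(Q)$ be the probability of the outcome $Q$. Put $T=\sqrt n\log n$ and $\kappa=\sum\kappa_p$. We consider two random variables.

The first is $\log Q$. We know that $g(m)\mid L^d$, and the primes up to $\sqrt n$ contribute at most $T$ to $\log L$. Hence (2.4) gives
$$\mathbb E\log Q=\frac1d\sum_{p\in\mathcal P}v_p(g(m))\log p\ge\frac1d\log|g(m)|-T.$$
The variance of $\log Q$ is at most $\pi(n)\log^2n\le T^2/4$.

The second is $Z=\log\bigl(\mu_m(Q)/\nu(m,Q)\bigr)$. It is a sum of independent variables $Z_p$, where $Z_p=\log(1/\theta_p)$ with probability $s_p(m)$, and $Z_p=\log(1-s_p(m))$ otherwise. By (2.4) we have $\mathbb EZ_p\le\kappa_p$. Also $\mathbb EZ_p^2\le\log^2n+1$, because $u\log^2u\le1$ on $(0,1]$. Thus $\mathbb EZ\le\kappa$, and the variance of $Z$ is at most $T^2/4$.

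By Chebyshev's inequality, with probability at least $1/2$ we have both
$$|g(m)|\le(Qe^{2T})^d\qquad\text{and}\qquad\mu_m(Q)\le e^{\kappa+T}\nu(m,Q).\tag{2.6}$$
Call $Q$ *suitable* for $m$ if (2.6) holds. Then
$$\frac12\le e^{\kappa+T}\sum_{Q\text{ suitable for }m}\nu(m,Q).$$

Now sum this over $m\in M(g)$. By Lemma 2.2 and the first inequality in (2.6), any given class $a\bmod Q$ occurs at most $d(2e^{2T}+1)$ times. Hence (2.5) yields
$$|M(g)|\le2d\,(2e^{2T}+1)\,e^{\kappa+T}\prod_{p\in\mathcal P}(1+\theta_p).\qquad∎$$

*Proof of Theorem 2.* By Lemma 2.1 and symmetry it suffices to bound $|M(g)|$. Since $f$ has no rational root, $d\ge2$.

For $p\le n/2$ take $\theta_p=1$; then $\kappa_p=0$. For $p>n/2$ take $\theta_p=1/2$. For these primes $\sigma_p=1/d\le1/2$. The function $s\log2+(1-s)\log(1-s)$ is convex and vanishes at $0$ and $1/2$, so again $\kappa_p=0$. Lemma 2.3 and the prime number theorem give
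$$|M(g)|\le e^{O(\sqrt n\log n)}\,2^{\pi(n/2)}(3/2)^{\pi(n)-\pi(n/2)}=3^{(1/2+o(1))\pi(n)}.$$

For the second assertion we have $d\ge D$. If $d>\sqrt n$, then (2.2) is enough. Otherwise take $\theta_p=\sigma_p\ge1/d$, so that
$$\log(1+\theta_p)+\kappa_p\le\sigma_p(1+\log d).$$
The estimates of Chebyshev and Mertens give
$$\sum_{p\in\mathcal P}\sigma_p\le\pi(n/d)+\frac nd\sum_{n/d<p\le n}\frac1p\ll\frac{\log d}d\,\pi(n).$$
Since $(\log d)^2/d\ll(\log D)^2/D$, Lemma 2.3 completes the proof. ∎

**Remark.** The comparison of $\mu_m$ with the fixed measure $\nu$ is modelled on the standard way of bounding the capacity of a channel in information theory. We do not expect the first bound in Theorem 2 to be sharp. It may be that $P(f)\le\exp(o(n/\log n))$ whenever $f$ has no rational root.

## 3. Polynomials with a rational root

Here we establish the upper bound in Theorem 1.

Let $\mathcal D$ be the set of the $2\tau(L)$ positive and negative divisors of $L$. For a uniformly random $m\in\mathcal D$, the sign and the exponents $v_p(m)$ are independent and uniformly distributed. Let $I$ be the set of primes in $(2n/3,n]$.

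**Lemma 3.1.** *There is a set $I'\subset I$ with $|I\setminus I'|\ll\log^8n$ that has the following property. If $p,q\in I'$ are distinct and $\chi$ is a nonprincipal character modulo $p^2$ or $p^2q^2$, then the mean of $\chi$ over $\mathcal D$ is $O(e^{-|I|/8})$.*

*Proof.* Call a primitive character $\chi$ of conductor at most $n^4$ *exceptional* if $|\sum_{\ell\in I}\chi(\ell)|>|I|/2$. We use the large sieve inequality [12, Ch. 7]
$$\sum_{r\le R}\ \sum_{\substack{\chi\bmod r\\ \text{primitive}}}\Bigl|\sum_{t\le N}c_t\chi(t)\Bigr|^2\le(N+R^2)\sum_{t\le N}|c_t|^2.$$
Apply it to $(\sum_{\ell\in I}\chi(\ell))^8$, with $N=n^8$ and $R=n^4$. Here $\sum|c_t|^2\le8!\,|I|^8$. So the number of exceptional characters is $\ll(n/|I|)^8\ll\log^8n$. Each of their conductors has at most four prime factors in $I$. Remove all these primes from $I$ to obtain $I'$.

A character $\chi$ as in the statement is induced by a primitive character that is not exceptional. Hence $|\sum_{\ell\in I}\chi(\ell)|\le|I|/2+2$.

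The mean of $\chi$ over $\mathcal D$ is a product of factors of modulus at most 1, one for the sign and one for each prime $\ell\le n$. For $\ell\in I$ the factor is $(1+\chi(\ell))/2$. It remains to use the inequality
$$|1+z|/2\le\exp\bigl(-(1-\operatorname{Re}z)/4\bigr)\qquad(|z|\le1).\qquad∎$$

**Lemma 3.2.** *Let $f$ be integer-valued of degree at most $n$, with $f(0)=0$. The proportion of $m\in\mathcal D$ for which $f(m)$ has a prime factor in $I$ is $\gg1/\log n$.*

*Proof.* Write $f=\sum_{j\le n}a_j\binom xj$ and let $p\in I$. For every integer $t$ we have $(1+z)^{pt}\equiv(1+z^p)^t\pmod p$ as power series. Since $n<2p$, Vandermonde's identity gives
$$f(r+pt)\equiv f(r)+t\,w_p(r)\pmod p,\qquad\text{where}\quad w_p(x)=\sum_{j=p}^na_j\binom x{j-p}.\tag{3.1}$$
We may regard $w_p$ as a polynomial over $\mathbb F_p$ of degree at most $n-p\le(p-1)/2$.

If $w_p(0)\equiv0$ for some $p\in I$, then $p\mid f(m)$ whenever $p\mid m$. This happens for half of the elements of $\mathcal D$, and we are done.

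Otherwise every $w_p$ is nonzero modulo $p$. So $w_p(r)\not\equiv0$ for at least $(p-1)/2$ nonzero residues $r$. By (3.1), each of them lifts to a class modulo $p^2$ on which $p\mid f(m)$. Let $B_p$ consist of exactly $(p-1)/2$ such classes. They form a proportion $1/(2p)$ of the reduced classes modulo $p^2$.

Let $E_p$ be the event that a random $m\in\mathcal D$ falls into $B_p$. The principal character modulo $p^2$ has mean $1/2$ over $\mathcal D$, and the one modulo $p^2q^2$ has mean $1/4$. By orthogonality and Lemma 3.1, for distinct $p,q\in I'$,
$$\Pr(E_p)=\frac1{4p}+O(ne^{-|I|/8}),\qquad\Pr(E_p\cap E_q)=\frac1{16pq}+O(n^2e^{-|I|/8}).$$
Put $S=\sum_{p\in I'}1/(4p)$, so that $S\asymp1/\log n$. By Bonferroni's inequality, some $E_p$ occurs with probability at least
$$S-S^2/2-O(n^4e^{-|I|/8})\gg1/\log n.\qquad∎$$

*Proof of the upper bound in Theorem 1.* We have $\tau(L)\ge2^{\pi(n)}$ and $\sqrt3<2$. So Theorem 2 disposes of the polynomials with no rational root.

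For the others, take $g(x)=ax-b$ in Section 2, where $a\ge1$ and $(a,b)=1$. Then $\deg h=n-1$, and (2.2) gives $|M(h)|\ll n^3$. By Lemma 2.1,
$$P(f)\le|M(g)|+O(n^3),$$
and $am-b\in\mathcal D$ for every $m\in M(g)$.

If $a\ge3$, then a divisor and its negative cannot both be congruent to $-b$ modulo $a$. If $a=2$, then $am-b$ is odd. In both cases $|M(g)|\le\tau(L)$.

If $a=1$, we may translate $f$ so that $b=0$. Then $f(0)=0$, and $M(g)$ consists of elements $m\in\mathcal D$ for which $f(m)$ has no prime factor up to $n$. Lemma 3.2 now gives the required bound, since $n^3=o(\tau(L)/\log n)$. ∎

**Remark.** The proof also describes the polynomials that come near the maximum. Suppose that $P(f)>(1+\varepsilon)\tau(L)$ and $n>n_0(\varepsilon)$. Then $f$ has an integer root $b$, and all but $O(n^3)$ of its prime values are taken on $b+\mathcal D$.

## 4. The construction

We now prove the lower bound in Theorem 1. First we find a polynomial that vanishes at 0 and whose values on $\mathcal D$ are almost all coprime to $L$. Then we alter it to make all these values prime.

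For a prime $p\le n$ let $k=k_p=v_p(L)$, so that $p^k\le n<p^{k+1}$. Let $r=r_p$ be the largest integer in $[0,k]$ with $p^k+p^r-1\le n$. Put
$$\delta_p=\frac1{k+1}\min\Bigl(1,\frac{k-r}{p-1}\Bigr).$$

**Lemma 4.1.** *There is an integer-valued polynomial $f_p$ of degree at most $n$ such that $p\mid f_p(0)$, and $p\mid f_p(m)$ for at most a proportion $\delta_p$ of the $m\in\mathcal D$.*

*Proof.* The congruence $(1+z)^{p^i}\equiv1+z^{p^i}\pmod p$ shows two things. First, $\binom xj$ has period $p^i$ modulo $p$ when $j<p^i$. Second, $\binom{p^it}{p^i}\equiv t\pmod p$. By the first fact, the polynomial
$$u_i(x)=\binom{x-1}{p^i-1}$$
is congruent to 1 modulo $p$ at the multiples of $p^i$, and to 0 at all other integers.

The polynomial $1-u_k$ vanishes modulo $p$ exactly at the multiples of $p^k$. These form a proportion $1/(k+1)$ of $\mathcal D$.

Alternatively, for $1\le\lambda\le p-1$ consider
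$$\lambda\,(1-u_k(x))+u_r(x)\binom x{p^k}.$$
Its degree is at most $p^k+p^r-1\le n$, and its value at 0 is divisible by $p$. Its value at $m\in\mathcal D$ is congruent modulo $p$ to
$$\begin{cases}\lambda&\text{if }v_p(m)<r,\\[2pt] \lambda+\binom m{p^k}&\text{if }r\le v_p(m)<k,\\[2pt] m/p^k&\text{if }v_p(m)=k.\end{cases}$$
Only the middle expression can vanish, and for each $m$ it does so for at most one $\lambda$. So for some $\lambda$ the proportion of zeros is at most $(k-r)/((k+1)(p-1))$. Take the better of the two choices. ∎

**Lemma 4.2.** *We have $\sum_{p\le n}\delta_p\ll(\log\log n)^3/\log n$.*

*Proof.* Only the primes with $r<k$ contribute, and they satisfy $p^k>n/2$.

Consider first the contributing primes $p>\log^2n$ with a given value of $k$. Put $X=n^{1/k}$. These primes exceed $X/2$ and lie in $(X-X/k,X]$. If there are any, then $k<\log n<\sqrt X$. By the Brun–Titchmarsh inequality [12, Ch. 6] their number is
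$$\ll\frac{X/k}{\log(X/k)}\ll\frac X{\log n}.$$
The largest of them has $\delta_p\le1/(p-1)\ll1/\log^2n$. Each of the others satisfies
$$n-p^k\ge(p+1)^k-p^k\ge p^{k-1},$$
so that $r\ge k-1$ and $\delta_p\ll1/(kX)$. Summing over $k<\log n$, we find that the primes $p>\log^2n$ contribute $O(\log\log n/\log n)$.

Now let $p\le\log^2n$. Note that $1/(k_p+1)<\log p/\log n$. Among these primes, let $q$ be the one for which $q^{k_q}$ is largest. Then $\delta_q\ll\log\log n/\log n$.

For $p\ne q$ put $\Lambda=k_q\log q-k_p\log p>0$. The theorem of Baker and Wüstholz [1] on linear forms in logarithms gives
$$\log(1/\Lambda)\le C\log p\,\log q\,\log\max(k_p,k_q,3)$$
with an absolute constant $C$. If $r<k$, then the maximality of $r$ yields
$$p^{r+1}>n-p^k\ge q^{k_q}-p^k\ge p^k\Lambda.$$
Hence $k-r\ll(\log\log n)^2$, and
$$\delta_p\ll\frac{(\log\log n)^2}{\log n}\cdot\frac{\log p}p.$$
The sum of $(\log p)/p$ over $p\le\log^2n$ is $O(\log\log n)$, and the lemma follows. ∎

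The next statement is the qualitative form of the main theorem of Green and Tao [9, §1]. The two conjectures assumed there were proved in [10] and [11].

**Lemma 4.3** (Green, Tao and Ziegler). *Let $\psi_1,\dots,\psi_N$ be affine-linear forms on $\mathbb Z^n$ with integer coefficients, whose linear parts are nonzero and pairwise nonproportional. Suppose that for every prime $p$ there is an integer point at which no $\psi_i$ is divisible by $p$. Let $\mathcal C\subset\mathbb R^n$ be a nonempty open convex cone on which all the linear parts are positive. Then $\mathcal C$ contains an integer point at which every $\psi_i$ is a positive prime.*

*Proof of the lower bound in Theorem 1.* Expand each $f_p$ of Lemma 4.1 in the basis $\binom xj$. The coefficient of $\binom x0$ is $f_p(0)$, which is divisible by $p$. By the Chinese remainder theorem there is a polynomial
$$F(x)=\sum_{j=1}^nc_j\binom xj,\qquad c_j\in\mathbb Z,\quad 0\le c_j<L,$$
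such that $F(m)\equiv f_p(m)\pmod p$ for all integers $m$ and all $p\le n$.

Let $\mathcal D'$ be the set of $m\in\mathcal D$ with $(F(m),L)=1$. By Lemmas 4.1 and 4.2,
$$|\mathcal D'|\ge2\tau(L)\Bigl(1-C\frac{(\log\log n)^3}{\log n}\Bigr).$$
For $m\in\mathcal D'$ define the form
$$\psi_m(t_1,\dots,t_n)=F(m)+L\sum_{j=1}^nt_j\binom mj.$$
We verify the hypotheses of Lemma 4.3.

The coefficients of $t_1$ and $t_2$ are $Lm\ne0$ and $Lm(m-1)/2$. Their ratio determines $m$, so the linear parts are pairwise nonproportional.

For $p\le n$, no $\psi_m(0)$ is divisible by $p$. For $p>n$ the number $L$ is invertible modulo $p$, so we can arrange that $c_1+Lt_1\equiv1$ and $c_j+Lt_j\equiv0$ for $j\ge2$. Then $\psi_m(t)\equiv m\not\equiv0\pmod p$, because $m\mid L$.

Let $\mathcal C$ be the set of real points at which $t_n>0$ and all the linear parts are positive. It is an open convex cone. It is nonempty, since for small $\varepsilon>0$ it contains the point given by $\sum t_j\binom xj=x^2+\varepsilon\binom xn$.

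Let $t\in\mathcal C$ be the integer point supplied by Lemma 4.3, and put
$$f(x)=\sum_{j=1}^n(c_j+Lt_j)\binom xj.$$
This polynomial is integer-valued and has degree exactly $n$. It is divisible by $x$, hence reducible. For every $m\in\mathcal D'$ its value $f(m)=\psi_m(t)$ is a positive prime. Thus $P_n^+\ge|\mathcal D'|$. ∎

## 5. Polynomials with integer coefficients

It remains to prove Theorem 3. Put $H(x)=x^2-3x+1$. Then $H(3-x)=H(x)$, and
$$H(0)=H(3)=1,\qquad H(1)=H(2)=-1.$$

Clearly (iii) implies (ii). That (ii) implies (i) is observed in [3], and we recall the reason. Dorwart and Ore [5] showed that a nonconstant $g\in\mathbb Z[x]$ can be $\pm1$ at more than $\deg g$ integers only if $\deg g\le3$. They also showed that it can be $\pm1$ at $\deg g+2$ or more integers only if $g=\pm H(\pm x+a)$ with $a\in\mathbb Z$. So if $n>6$ and $P(f)=n+2$, then one factor of $f$ has this form. That factor is $\pm1$ at four points and must be prime at the other $n-2$.

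To deduce (iii) from (i) we use the Maynard–Tao theorem for general linear forms; see [14] or [8]. We need the following special case, in which admissibility is automatic.

**Lemma 5.1** (Maynard and Tao). *There is an absolute constant $K$ such that, for any distinct positive integers $A_1,\dots,A_K$, there is a positive integer $z$ for which at least two of the numbers $1+A_iz$ are prime.*

The plan is to choose the $A_i$ so that every pair is useful, a device also employed by Ford [7].

*Proof that (i) implies (iii).* Let $u_1<u_2<\cdots$ be the prime values of $H$. We have $u_j=H(b_j)=H(3-b_j)$ with $b_j\ge4$.

Take any positive integers $N_1<\dots<N_K$ whose differences are at least 2, and put
$$A_i=\prod_{j\le N_i}(u_j+1)\prod_{N_i<j\le N_K}(u_j-1).$$
These numbers are strictly increasing. By Lemma 5.1 there are $l<i$ and $z\ge1$ such that $1+A_lz$ and $1+A_iz$ are prime.

Let $J=\{j:N_l<j\le N_i\}$. For a suitable positive integer $B$ we have
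$$A_l=B\prod_{j\in J}(u_j-1),\qquad A_i=B\prod_{j\in J}(u_j+1).$$
Consider
$$f(x)=H(x)\Bigl(1+Bz\prod_{j\in J}\bigl(u_j-H(x)\bigr)\Bigr),$$
which has degree $n=2|J|+2\ge6$. For $j\in J$ we have $f(b_j)=f(3-b_j)=u_j$. Moreover,
$$f(0)=f(3)=1+A_lz,\qquad f(1)=f(2)=-(1+A_iz).$$
This gives prime values at $n+2$ distinct integers, and Ore's bound allows no more. Hence $2(N_i-N_l)+2\in\mathcal N$.

Suppose that the complement of $\mathcal N$ contained arbitrarily long intervals of positive integers. We could then choose $N_1,\dots,N_K$ one after another so that every number $2(N_i-N_l)+2$ with $l<i$ lies in this complement. That contradicts what we have just proved, so (iii) holds. ∎
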